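\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand\Q{\mathbf{Q}}
\newcommand\F{\mathbf{F}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\ft{\mathfrak{t}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}

\begin{document}

\title{Fixed-point-free $p$-elements and Isbell's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isbell's conjecture predicts that a transitive group of degree $p^ab$ contains a derangement of $p$-power order once $a$ is large in terms of $p$ and $b$.
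We prove it for every class of groups that omits some wreath product $C_p \wr C_{p^m}$ as a section, and for groups whose Sylow $p$-subgroups have bounded rank, exponent, or derived length.
The corresponding statement for two-orbit groups is false.
We reduce the full conjecture to a problem about finitely generated virtually pro-$p$ groups, and we solve that problem for analytic groups by proving a version of Jordan's theorem for compact $p$-adic Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{derangement} is a permutation without fixed points, and a \emph{$p$-derangement} is a derangement whose order is a power of the prime $p$.
We say that a group \emph{involves} $W$ if $W$ is a section of it, i.e., a quotient of a subgroup.

Jordan showed that derangements exist in every nontrivial finite transitive group, and Fein--Kantor--Schacher~\cite{FKS} showed that $p$-derangements exist for some $p$.
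Isbell's conjecture says that a prime which dominates the degree will do: for $p \nmid b$, every transitive group of degree $p^ab$ should contain a $p$-derangement if $a$ is large enough in terms of $p$ and $b$.
It was posed for $p=2$ by Isbell~\cite{Isbell} in 1960, and in general by Cameron--Frankl--Kantor~\cite{CFK}; see \cite{EH,Harper} for recent accounts.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $b,m$ be positive integers with $p \nmid b$.
There is an integer $f(p,b,m)$ with the following property.
If $G$ is a transitive group of degree $p^ab$ with $a \ge f(p,b,m)$, and $P$ is a Sylow $p$-subgroup of $G$, then either
\begin{enumerate}
\item every subgroup of index at most $m$ in $G$ contains a $p$-derangement, or
\item $P/R$ involves $C_p \wr C_{p^m}$ for every $R \trianglelefteq P$ of derived length at most $m$.
\end{enumerate}
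\end{theorem}

The \emph{rank} of a finite group is the least $r$ such that every subgroup is $r$-generated.

\begin{corollary}\label{cor:main}
Isbell's conjecture holds in any class of transitive groups whose Sylow $p$-subgroups have bounded rank, bounded exponent, or bounded derived length.
\end{corollary}

\begin{proof}
The rank and the exponent of $C_p \wr C_{p^m}$ are at least $p^m$.
So for large $m$ conclusion (2) fails, with $R=1$ in the first two cases and $R=P$ in the third.
\end{proof}

The earlier results of Cameron--Frankl--Kantor~\cite{CFK} ($p=2$, $b=3$) and Bereczky~\cite{Bereczky} ($p$ odd, $p+1<b<\frac32(p+1)$) concern small $b$.
For general $b$ it is natural to look at $P$ alone, since $P$ has at most $b$ orbits, each of length at least $p^a$.
Cameron conjectured that a $p$-group with boundedly many orbits, all long, must contain a derangement, but this was disproved by Crestani--Spiga~\cite{CS}.
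In fact transitivity is needed even in bounded rank.
Anzanello and Eberhard~\cite{AE} recently extended the Fein--Kantor--Schacher theorem to groups with two orbits, and we show at the end of the paper that Corollary~\ref{cor:main} does not extend in this way.

Isbell was interested in fair games, or equivalently in maximal intersecting families with a transitive automorphism group.
In that setting we obtain the following.

\begin{corollary}
Let $\mathcal F$ be a maximal intersecting family of subsets of a set of size $2^ab$, where $b$ is odd and $a \ge f(2,b,m)$.
Then every transitive group of automorphisms of $\mathcal F$ involves $C_2 \wr C_{2^m}$.
\end{corollary}

\begin{proof}
The family $\mathcal F$ contains exactly one set from each complementary pair.
A $2$-derangement maps some set to its complement (take alternate points in each cycle), so it cannot preserve $\mathcal F$.
Now apply Theorem~\ref{thm:main}.
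\end{proof}

We also obtain a case of the Neumann--Praeger conjecture on Kronecker classes of number fields (see \cite{Praeger,FHS}).

\begin{corollary}
Let $P$ be a normal $p$-subgroup of index $n$ in a finite group $G$, and suppose $P=\bigcup_{g \in G}U^g$ for some $U \le P$.
If the rank, the exponent, or the derived length of $P$ is at most $r$, then $|P:U|$ is bounded in terms of $n$ and $r$.
\end{corollary}

\begin{proof}
Assume $U<P$.
The proper subgroup $U\Phi(P)$ has at most $n$ conjugates, and they cover $P$, so $p \le n$.
Let $G$ act on the cosets of $U$.
The $p'$-part of the degree divides $n$, and $P$ contains no derangement.
Hence both conclusions of Theorem~\ref{thm:main} fail once $m$ is large in terms of $n$ and $r$.
\end{proof}

The proof of Theorem~\ref{thm:main} has two parts.
In Section~\ref{sec:reduction} we turn a sequence of counterexamples into a single profinite group.
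This step needs no structural hypothesis, and it gives a reformulation of the whole conjecture.

\begin{theorem}\label{thm:equivalence}
Isbell's conjecture holds for $p$ if and only if, in every finitely generated virtually pro-$p$ group, a closed subgroup containing a conjugate of every $p$-element is open.
\end{theorem}

Under the hypothesis of Theorem~\ref{thm:main}, a theorem of Shalev~\cite{Shalev} allows us to assume that the limit group is $p$-adic analytic.
In Section~\ref{sec:analytic} we prove the following local form of Jordan's theorem.

\begin{theorem}\label{thm:jordan}
Let $H$ be a closed subgroup of a compact $p$-adic analytic group.
If the conjugates of $H$ cover a neighbourhood of the identity, then $H$ is open.
\end{theorem}

The real analogue is false, because a compact connected Lie group is covered by the conjugates of a maximal torus.
Our proof ultimately depends on the fact that a $p$-adic field has both ramified and unramified extensions.
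The strategy of passing to an analytic limit was used by Barnea--Camina--Ershov--Lewis~\cite{BCEL} for coverings by conjugates of cyclic subgroups.

We do not prove Isbell's conjecture in full, and we obtain no explicit value of $f$.
By Theorem~\ref{thm:equivalence}, a positive answer to the following question would finish the problem.

\begin{question}
Does Theorem~\ref{thm:jordan} hold for all finitely generated virtually pro-$p$ groups?
\end{question}

\section{Reduction to virtually pro-$p$ groups}
\label{sec:reduction}

The prime $p$ is fixed, and $n_{p'}$ denotes the $p'$-part of $n$.
In a transitive group of degree $n$, every orbit of a Sylow $p$-subgroup has length at least $n/n_{p'}$, so there are at most $n_{p'}$ such orbits.
We also use repeatedly that $p$-elements lift to $p$-elements along surjections of finite or profinite groups.

\subsection{Simple groups}

\begin{lemma}\label{lem:nilpotent}
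Let $Q$ be a finite nilpotent group of class at most $c$ acting transitively on $n$ points.
The proportion of elements of $Q$ with a fixed point is at most $n^{-1/c}$.
\end{lemma}

\begin{proof}
For some term $\gamma_i$ of the lower central series, each $\gamma_i$-orbit splits into at least $n^{1/c}$ orbits of $\gamma_{i+1}$.
Let $\Delta$ be the set of $\gamma_{i+1}$-orbits.
Since $\gamma_i/\gamma_{i+1}$ is central in $Q/\gamma_{i+1}$, an element with a fixed point fixes at least $n^{1/c}$ points of $\Delta$.
The average number of fixed points on $\Delta$ is $1$.
\end{proof}

The next lemma is our only use of the classification of finite simple groups.

\begin{lemma}\label{lem:simple}
Let $S$ be a nonabelian finite simple group, and let $K<S$ satisfy $|S:K|_{p'} \le b$.
If every $p$-element of $S$ has an $\Aut(S)$-conjugate in $K$, then $|S|$ is bounded in terms of $p$ and $b$.
\end{lemma}

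\begin{proof}
\emph{Case 1: $S$ is alternating of large degree or classical of large rank}, where large means in terms of $p$ and $b$.
Then $S$ involves a large alternating group, so every nontrivial Sylow subgroup of $S$ has order greater than $b$.
Hence every prime divisor $\ell \ne p$ of $|S|$ divides $|K|$, and so does $p$ by hypothesis.
Proper subgroups with the same prime divisors as $S$ were classified by Liebeck--Praeger--Saxl \cite[Corollary~5 and Table~10.7]{LPS}.
In large degree or rank, the possibilities are:
\begin{itemize}
\item $S=A_n$ and $K$ is intransitive;
\item $S=\mathrm{PSp}_{2r}(q)$ with $q$ even, or $S=\Omega_{2r+1}(q)$ with $q$ odd, and $\Omega^-_{2r}(q) \trianglelefteq K$;
\item $S=\mathrm{P\Omega}^+_{2r}(q)$ and $\Omega_{2r-1}(q) \trianglelefteq K$.
\end{itemize}
In the classical cases $2|S:K|$ is divisible by both $q^{r-1}$ and $q^r-1$.
One of these is prime to $p$, so $q^{r-1} \le 2b$, which is false for large $r$.

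In the alternating case $K$ fixes a set of size $j$ with $1 \le j \le n/2$, so $\binom nj$ divides $|S:K|$.
The $p$-part of $\binom nj$ is at most $n$, so $\binom nj \le bn$, which forces $j=1$.
Thus $n_{p'} \le b$, and so $p^2 \mid n$.
Now a product of $n/p$ disjoint $p$-cycles lies in $A_n$ and has no $S_n$-conjugate in $K$, a contradiction.

\emph{Case 2: $S$ has Lie type of bounded rank over $\F_q$.}
A Sylow $p$-subgroup of $S$ has a subgroup $Q$ whose index and nilpotency class are at most a constant $c$ depending only on the rank.
Indeed, it has bounded class in the defining characteristic, and otherwise it has an abelian subgroup of bounded index \cite[Theorems 3.3.1 and 4.10.2]{GLS}.

Let $n=|S:K|$.
On the cosets of any $\Aut(S)$-conjugate of $K$, the group $Q$ has at most $bc$ orbits, each of length at least $n/(bc)$.
These conjugates form at most $|\Out(S)|$ classes in $S$, so Lemma~\ref{lem:nilpotent} gives
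\[
1 \le |\Out(S)| \cdot bc \cdot \left(\frac{n}{bc}\right)^{-1/c}.
\]
Since $n \ge q/2$ and $|\Out(S)|=O(\log q)$, this bounds $q$.

Only finitely many simple groups remain.
\end{proof}

\subsection{Minimal normal subgroups}

We now bound the contribution of one chief factor to the degree.
Coverings of the whole group are treated along a chief series in a similar spirit in \cite{Praeger,FHS}.

\begin{proposition}\label{prop:step}
Let $G$ be transitive of degree $n$, where $n_{p'} \le b$.
Let $M$ be a minimal normal subgroup of $G$ with $k$ orbits and no $p$-derangement.
Then $n$ is bounded in terms of $p$, $b$, and $k$.
\end{proposition}

\begin{proof}
Let $L$ be a point stabilizer in $M$.
We must bound $e=|M:L|=n/k$.
If $M$ is a $p'$-group then $e \le b$.
If $M$ is an abelian $p$-group then it is a union of $k$ subgroups of index $e$, so $e \le k$.
We may therefore assume $M=S_1 \times \dots \times S_t$, where each $S_i$ is identified with a nonabelian simple group $S$.

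Let $K_i$ and $L_i$ be the projections to $S_i$ of $L$ and of $L \cap (S_i \times \dots \times S_t)$, respectively.
Then
\[
L_i \trianglelefteq K_i, \qquad e=\prod_{i=1}^t |S_i:L_i|.
\]
Choose $i$ with $L_i \ne S_i$.
If $K_i=S_i$ then $L_i=1$, so $|S|_{p'} \le b$ and $S$ embeds in $\Sym(b)$.
Suppose instead $K_i<S_i$.
For every $p$-element $x \in S$ the element $(x,\dots,x)$ has a $G$-conjugate in $L$, so $x$ has an $\Aut(S)$-conjugate in $K_i$, and Lemma~\ref{lem:simple} applies.
In both cases $|S|$ is bounded.

It remains to bound the number of indices $i$ with $L_i \ne S_i$.
At most $\log_2 b$ of the numbers $|S_i:L_i|$ are not powers of $p$.
Let $I$ be the set of $i$ for which $|S_i:L_i|$ is a nontrivial power of $p$.
For $i \in I$ we have $1<L_i<S_i$, so $K_i$ is a proper subgroup of $p$-power index.

Let $Q=Q_1 \times \dots \times Q_t$ be a Sylow $p$-subgroup of $M$.
For $i \in I$, the group $Q_i$ acts faithfully and transitively on the cosets of $K_i$, so $Z(Q_i)$ acts semiregularly on them.
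Therefore the central subgroup $\prod_{i \in I}Z(Q_i)$ of $Q$ acts semiregularly on the cosets of $L$.
It follows that an element of $Q$ with a fixed point in this $M$-orbit has at least $p^{|I|}$ fixed points.
The same holds for the other $M$-orbits, because their stabilizers are $G$-conjugate to $L$.
Every element of $Q$ has a fixed point and $Q$ has at most $kb$ orbits, so the orbit-counting lemma gives $p^{|I|} \le kb$.
\end{proof}

\subsection{Passing to the limit}

Generation of profinite groups is always meant topologically, and quotients are by closed normal subgroups.

\begin{proposition}\label{prop:limit}
Let $G_1,G_2,\dots$ be transitive groups of degrees $p^{a_i}b$, where $a_i \to \infty$.
Suppose each $G_i$ has a normal subgroup $N_i$ of index at most $c$ containing no $p$-derangement.
Then there are a finitely generated virtually pro-$p$ group $A$, an open normal subgroup $N$ of index at most $c$, and a closed subgroup $H$ of infinite index, such that
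\begin{enumerate}
\item every $p$-element of $N$ has an $A$-conjugate in $H$, and
\item every finite quotient of $A$ is a section of some $G_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an inverse limit.}
Take a chief series of $G_i$ through $N_i$, and consider the partitions into orbits of $N_i$ and of the subsequent terms.
After deleting repetitions, we get successively finer block systems $\Omega_{i,0},\Omega_{i,1},\dots$, ending with the partition into points.
We have $|\Omega_{i,0}| \le c$.
In the group induced on $\Omega_{i,j+1}$, the members of $\Omega_{i,j}$ are the orbits of a minimal normal subgroup with no $p$-derangement.
By Proposition~\ref{prop:step} and induction on $j$, the size of $\Omega_{i,j}$ is bounded independently of $i$.
In particular the lengths of these chains tend to infinity.

For each $j$ there are only finitely many possibilities for the group induced on $\Omega_{i,j}$, together with the image of $N_i$ and the coarser block systems.
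K\"onig's lemma therefore gives an infinite inverse system of these actions, on sets $X_0,X_1,\dots$.
Its limit is a profinite group $A$ acting faithfully and transitively on the infinite space $X=\varprojlim X_j$, with an open normal subgroup $N$ of index at most $c$.
By compactness, every $p$-element of $N$ fixes a point of $X$.
So (1) and (2) hold with $H$ a point stabilizer, and they continue to hold when $A$ is replaced by a closed transitive subgroup.

\emph{Step 2: a normal pro-$p$ subgroup.}
Each $|X_j|_{p'}$ divides $b$, so there is $j_0$ such that $|X_j|/|X_{j_0}|$ is a power of $p$ for all $j \ge j_0$.
Let $M$ be the kernel of $N$ on $X_{j_0}$, and let $P$ be a Sylow pro-$p$ subgroup of $M$.
The orbits of $M$ on each $X_j$ have $p$-power length, so $P$ and $M$ have the same orbits on each $X_j$, and hence on $X$.
Their number $k$ is finite, as $M$ is open.
By the Frattini argument $A=MN_A(P)$, so $N_A(P)$ is transitive.

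Consider the closed transitive subgroups $B \le N_A(P)$ such that $B \cap P$ has the same orbits as $P$.
By compactness and Zorn's lemma there is a minimal such $B$.
Replace $A$ by $B$ and $P$ by $B \cap P$.
Now $P$ is a normal pro-$p$ subgroup of $A$ with $k$ orbits, and each of its elements has a fixed point.

\emph{Step 3: finite generation.}
For $x \in X$ the subgroup $P_x\Phi(P)$ is normal in $P$, so it depends only on the $P$-orbit of $x$.
These subgroups cover $P$ and are conjugate in $A$, so they have index at most $k$.
Choose a finite subset of $P$ meeting all their cosets, and $k$ elements of $A$ carrying one $P$-orbit to each of the $P$-orbits.
Let $B$ be the closed subgroup generated by all these elements.
Then $B\Phi(P) \cap P$ has the same orbits as $P$, and $B\Phi(P)$ is transitive.
By minimality $B\Phi(P)=A$.
Since $\Phi(P) \le \Phi(A)$, we get $B=A$.

\emph{Step 4: an open pro-$p$ subgroup.}
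Let $U$ be the intersection of the open normal subgroups of $A$ of index at most $(k^k)!$.
By Step 3, $U$ is open.
It fixes each $P$-orbit and acts trivially on every $A$-module of order at most $k^k$.
We claim that $U$ induces a $p$-group on each $X_j$.

Work in the finite group induced by $A$ on $X_j$, and let $P_0>P_1>\dots>P_s=1$ be part of a chief series, where $P_0$ is the image of $P$.
The group $V=P_i/P_{i+1}$ is central in $P_0/P_{i+1}$ and acts on the set $\Delta$ of $P_{i+1}$-orbits.
It therefore has at most $k$ point stabilizers.
These are conjugate and cover $V$, so they have index at most $k$.
Their intersection is $A$-invariant, so either $V$ acts trivially on $\Delta$ or $|V| \le k^k$.
In both cases the actions of $U$ and $V$ on $\Delta$ commute.

Let $g$ be a $p'$-element in the image of $U$, and suppose $g$ fixes every $P_i$-orbit.
On each $V$-orbit in $\Delta$ it centralizes a transitive abelian $p$-group.
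Such a group is self-centralizing, so $g$ fixes every $P_{i+1}$-orbit.
By induction $g=1$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
If the conjecture fails for $p$, apply Proposition~\ref{prop:limit} with $c=1$.
Conversely, let $A$ be virtually pro-$p$, and let $H$ be a closed subgroup of infinite index containing a conjugate of every $p$-element.
For each open normal subgroup $M$, the group induced by $A$ on the cosets of $HM$ has no $p$-derangement.
The degrees $|A:HM|$ are unbounded and their $p'$-parts are bounded, so the conjecture fails.
\end{proof}

We need one further reduction.
Call a closed subgroup of a profinite group \emph{locally covering} if its conjugates cover a neighbourhood of the identity.

\begin{lemma}\label{lem:soluble}
Suppose a finitely generated virtually pro-$p$ group $A$ has a locally covering subgroup $H$ of infinite index.
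Then so does some quotient of $A$ with no nontrivial closed soluble normal subgroup.
\end{lemma}

\begin{proof}
Every open subgroup of $A$ has open Frattini subgroup, so it is not the closure of the union of a chain of proper closed subgroups.
By Zorn's lemma we may therefore enlarge $H$ so that every closed subgroup properly containing it is open.
Passing to a quotient, we may also assume that $H$ is core-free.

Suppose $M \ne 1$ is a closed abelian normal subgroup.
Then $HM$ is open, so $M$ is infinite.
After intersecting $M$ with a suitable open normal subgroup, we may assume that $M$ is covered by the conjugates of $H \cap M$.
There are only finitely many of these, since the open subgroup $HM$ normalizes $H \cap M$.
Hence $|HM:H|=|M:H \cap M|$ is finite and $H$ is open, a contradiction.
\end{proof}

\section{Analytic groups}
\label{sec:analytic}

The main work in this section is the following statement about Lie algebras.

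\begin{proposition}\label{prop:lie}
Let $\fg$ be a semisimple Lie algebra over $\Q_p$, and let $\Gamma \le \Aut(\fg)$ be compact.
If $\fh$ is a subalgebra such that $\fg=\bigcup_{\gamma \in \Gamma}\gamma\fh$, then $\fh=\fg$.
\end{proposition}

We first recall some background.
Let $\mathbf G=\Aut(\fg)^\circ$, an algebraic group over $\Q_p$ with Lie algebra $\fg$.
The Cartan subalgebras of $\fg$ are the Lie algebras of the maximal $\Q_p$-tori of $\mathbf G$.
Over $\overline{\Q}_p$, a subalgebra containing a Cartan subalgebra $\ft$ has the form
\begin{equation}\label{eq:roots}
\ft \oplus \bigoplus_{\alpha \in \Psi}\fg_\alpha,
\end{equation}
where $\Psi$ is a closed, Galois-stable set of roots.
So only finitely many subalgebras contain $\ft$, and each is the direct sum of its intersections with the simple ideals of $\fg$.

We use two theorems of Kneser \cite[Theorems 6.21 and 6.5]{PR}.
First, $\mathbf G$ has an anisotropic maximal torus, i.e., one with no nontrivial character over $\Q_p$.
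Second, if $\fg$ is simple and anisotropic (that is, without nonzero nilpotent elements), then $\fg$ is the algebra $\mathfrak{sl}_1(D)$ of trace-zero elements in a central division algebra $D$ over a finite extension $F$ of $\Q_p$.

Suppose from now on that $\fh \ne \fg$ is a counterexample to Proposition~\ref{prop:lie}, and let $\fn$ be the normalizer of $\fh$ in $\fg$.

\subsection{Cartan subalgebras}

\begin{lemma}\label{lem:cartan}
The subalgebra $\fn$ is proper and contains a $\Gamma$-conjugate of every Cartan subalgebra of $\fg$.
For one of these it has the form \eqref{eq:roots} with $\Psi=-\Psi$.
In particular, the Killing form of $\fg$ is nondegenerate on $\fn$.
\end{lemma}

\begin{proof}
Since $\fg$ has only finitely many ideals, it is not a union of proper ideals.
So $\fh$ is not an ideal, and $\fn \ne \fg$.

Let $\mathbf N$ be the stabilizer of $\fh$ in $\mathbf G$; its Lie algebra is $\fn$.
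Let $\mathbf T$ be a maximal $\Q_p$-torus, with Lie algebra $\ft$.
There are only countably many subtori of $\mathbf T$, so some $\xi \in \ft$ lies in the Lie algebra of no proper $\Q_p$-subtorus.
Choose $\gamma \in \Gamma$ with $\gamma\xi \in \fh$.
As we are in characteristic zero, $\xi$ lies in the Lie algebra of $\mathbf T \cap \gamma^{-1}\mathbf N\gamma$.
This intersection is therefore all of $\mathbf T$, and $\gamma\ft \subseteq \fn$.

In particular $\fn$ contains the Lie algebra of an anisotropic maximal torus.
Let $\Psi$ be the corresponding set of roots.
The sum of its elements is a Galois-invariant character, so it vanishes.
Hence the elements of $\Psi \setminus (-\Psi)$ also sum to zero.
This set is closed and contains no pair of opposite roots, so it lies in a system of positive roots \cite[VI.1.7, Proposition 22]{Bourbaki}.
It must be empty.
\end{proof}

We can now reduce to the case that $\fg$ is simple.
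The subalgebra $\fn$ is the direct sum of its intersections with the simple ideals, and some simple ideal $\fg_1$ is not contained in it.
Let $\gamma_1\fg_1,\dots,\gamma_s\fg_1$ be the distinct $\Gamma$-conjugates of $\fg_1$.
Given $\xi \in \fg_1$, choose $\gamma \in \Gamma$ such that
\[
\gamma(\gamma_1\xi+\dots+\gamma_s\xi) \in \fn.
\]
Exactly one $\gamma\gamma_j$ stabilizes $\fg_1$, and for this $j$ we have $\gamma\gamma_j\xi \in \fn \cap \fg_1$.
Thus $\fn \cap \fg_1$ is a counterexample in $\fg_1$, for the compact group induced by the stabilizer of $\fg_1$ in $\Gamma$.
So we assume that $\fg$ is simple.

\subsection{Isotropic algebras}

Suppose $\fg$ has a nonzero nilpotent element.
Here we use the compactness of $\Gamma$.

Let $d=\dim\fn$.
Fix a Cartan subalgebra $\ft$, and let $\fn_1,\dots,\fn_r$ be the $d$-dimensional subalgebras containing it.
Let $v,v_1,\dots,v_r \in \bigwedge^d\fg$ span the top exterior powers of $\fn,\fn_1,\dots,\fn_r$.
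The Killing form induces an $\Aut(\fg)$-invariant bilinear form $\kappa$ on $\bigwedge^d\fg$, and $\kappa(v,v) \ne 0$ by Lemma~\ref{lem:cartan}.

Let $e \in \fg$ be nilpotent, and put $u_z=\exp(z\ad e)$ for $z \in \Q_p$.
By Lemma~\ref{lem:cartan}, for each $z$ there is $\gamma \in \Gamma$ with $u_z\ft \subseteq \gamma\fn$.
Then $u_z^{-1}\gamma\fn=\fn_i$ for some $i$, so there is $\lambda \in \Q_p$ with
\[
u_zv_i=\lambda\,\gamma v, \qquad \kappa(v_i,v_i)=\lambda^2\kappa(v,v).
\]
The second equation leaves only finitely many possibilities for $\lambda$.
Since $\Gamma$ is compact, $u_zv_i$ lies in a bounded set that does not depend on $z$.
Take $z=p^{-1},p^{-2},\dots$, and choose an index $i$ that occurs infinitely often.
The polynomial map $z \mapsto u_zv_i$ is bounded along an unbounded sequence, so it is constant.
Hence $e$ normalizes $\fn_i$.

The normalizers of the $\fn_i$ are proper because $\fg$ is simple.
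So the nilpotent elements of $\fg$ lie in a finite union of proper subspaces.
Let $e \ne 0$ be nilpotent.
Since $\mathbf G(\Q_p)$ is Zariski dense in the irreducible variety $\mathbf G$, the orbit $\mathbf G(\Q_p)e$ lies in a single one of these subspaces.
But the span of this orbit is a nonzero ideal, a contradiction.

\subsection{Anisotropic algebras}

In the remaining case $\fg=\mathfrak{sl}_1(D)$, where $D$ has degree $n \ge 2$ over its centre $F$.
Over $\overline{\Q}_p$ all components of the root system have type $A$, so a proper closed subset $\Psi=-\Psi$ has smaller rank.
By Lemma~\ref{lem:cartan}, the centre of $\fn$ therefore contains an element $\eta \ne 0$.
Cartan subalgebras are self-centralizing, so $\eta$ lies in every Cartan subalgebra of $\fg$ contained in $\fn$.
Thus every Cartan subalgebra of $\fg$ contains a $\Gamma$-conjugate of $\eta$.

Call $\xi \in \fg$ \emph{unramified} if the field $F(\xi)$ is unramified over $F$.
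We claim that $\Aut(\fg)$ preserves this property.
Let $\xi_1,\dots,\xi_n$ be the roots of the reduced characteristic polynomial of $\xi$.
The eigenvalues of the $F$-linear map $\ad\xi$ are the differences $\xi_i-\xi_j$.
Since $\sum_i\xi_i=0$, they generate the normal closure of $F(\xi)$ over $F$.
So $\xi$ is unramified if and only if the characteristic polynomial of $\ad\xi$ over $F$ has an unramified splitting field.
As $F$ is the centroid of $\fg$, any $\gamma \in \Aut(\fg)$ is semilinear with respect to some $\sigma \in \Aut(F/\Q_p)$.
Replacing $\xi$ by $\gamma\xi$ applies $\sigma$ to this polynomial, and the claim follows.

Every extension $E/F$ of degree $n$ embeds in $D$, and then $E \cap \fg$ is a Cartan subalgebra.
Taking $E$ unramified shows that $\eta$ is unramified.
Taking $E$ totally ramified then gives a nonzero $\xi \in \fg$ such that $F(\xi)/F$ is both unramified and totally ramified.
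So $\xi \in F \cap \fg=0$, a contradiction.
This proves Proposition~\ref{prop:lie}.

\subsection{Proofs of the main theorems}

We refer to \cite{DDMS} for the Lie theory of $p$-adic analytic groups.

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Suppose $H$ is a locally covering subgroup of infinite index in a compact $p$-adic analytic group $A$.
Such a group is finitely generated and virtually pro-$p$, so by Lemma~\ref{lem:soluble} we may assume it has no nontrivial closed abelian normal subgroup.
Its Lie algebra $\fg$ is then semisimple, since a nonzero characteristic abelian ideal would give such a subgroup inside an open normal uniform subgroup.

The Lie algebra $\fh$ of $H$ is proper.
If $\xi \in \fg$ is small enough then $\exp\xi$ has a conjugate in $H$, so $\xi \in \Ad(A)\fh$.
By scaling, $\fg=\Ad(A)\fh$.
This contradicts Proposition~\ref{prop:lie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
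Let $\mathcal C$ be the class of finite $p$-groups for which conclusion (2) fails.
It is closed under taking sections.
If the theorem is false, there are transitive groups $G_i$ of degrees $p^{a_i}b$, with $a_i \to \infty$, for which both conclusions fail.
Each has a normal subgroup of index at most $m!$ without $p$-derangements.
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:soluble}, there is a finitely generated virtually pro-$p$ group $A$ such that
\begin{itemize}
\item $A$ has a locally covering subgroup of infinite index,
\item $A$ has no nontrivial closed soluble normal subgroup, and
\item every finite quotient of $A$ is a section of some $G_i$.
\end{itemize}

Let $U$ be an open normal pro-$p$ subgroup of $A$.
All its finite quotients lie in $\mathcal C$.
In each of them, the normal subgroups witnessing this form a nonempty finite set, and these sets form an inverse system.
So $U$ has a closed normal subgroup $R$ of derived length at most $m$ such that no finite quotient of $U/R$ involves $C_p \wr C_{p^m}$.
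The finitely many $A$-conjugates of $R$ are normal in $U$, so their product is a closed soluble normal subgroup of $A$.
Hence $R=1$.

Shalev~\cite{Shalev} proved, using work of Zelmanov, that a finitely generated pro-$p$ group is $p$-adic analytic if, for some $m$, none of its finite quotients involves $C_p \wr C_{p^m}$.
Therefore $U$ and $A$ are $p$-adic analytic, which contradicts Theorem~\ref{thm:jordan}.
\end{proof}

Finally, we show that for odd $p$ the bounded rank case of Corollary~\ref{cor:main} fails for groups with two orbits.
We adapt the covering of a quaternion group by its tori that appears in \cite{BCEL}; compare also \cite{CS}.

Let $F=\Q_p(\pi)$, where $\pi^{p-1}=p$.
Its Galois group over $\Q_p$ is generated by $\sigma \colon \pi \mapsto \zeta\pi$, where $\zeta$ is a primitive $(p-1)$th root of unity.
The quadratic extensions of $F$ are $F(\sqrt\zeta)$, $F(\sqrt\pi)$, and $F(\sqrt{\zeta\pi})$.
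Let $D$ be the quaternion division algebra over $F$; since it is unique, $\sigma$ extends to $D$.
The group $A$ of $\Q_p$-algebra automorphisms of $D$ is compact and analytic, and it contains $D^\times/F^\times$ with index $p-1$.

By the Skolem--Noether theorem, $A$ has two orbits on the maximal subfields of $D$, namely the unramified ones and the ramified ones.
The corresponding stabilizers $H_1$ and $H_2$ have infinite index.
Every $p$-element of $A$ is conjugation by some $x \in D^\times$, so it fixes a maximal subfield containing $x$.
Now let $M$ run through the open normal subgroups of $A$, and let $A/M$ act on the disjoint union of the coset spaces of $H_1M$ and $H_2M$.
These two-orbit groups have bounded rank and no $p$-derangements.
Their orbit lengths are $p^{a_1}b_1$ and $p^{a_2}b_2$, where $b_1,b_2$ are bounded and $a_1,a_2 \to \infty$ as $M$ shrinks.

\end{document}
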